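\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,stmaryrd,dsfont,manfnt}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Pb}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Prime}{\mathcal P}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\rec}{\mathsf{rec}}
\newcommand{\defini}{\textbf}
\DeclareMathOperator{\lcm}{lcm}

\title{On the local limit of the \textsc{gcd} profile:\\ optimal rate, growing windows, and cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Martineau proved that the \textsc{gcd} labels of $\Z^d$, seen from a uniform point of a convex body dilated by $r$, have a local limit. We let the window of observation grow with $r$ and measure the error in total variation. For boxes of side $(\log r)^\alpha=o(\log r)$, the optimal rate is $r^{-(1+o(1))\min\{1,\,d(1-\alpha)\}}$. For boxes of side $\lambda\log r$, the error tends to $0$ if $\lambda<d(d-1)/(d^2+2)$ and to $1$ if $\lambda>1-1/d$. For grids whose mesh is a typical large prime, there is a cutoff exactly at $\lambda=1-1/d$.
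\end{abstract}

An observer stands at a random point of a large convex region of $\Z^d$ and reads the \textsc{gcd} of each lattice point nearby. Martineau \cite{martineau} described what is seen when the region grows and the field of vision stays fixed. How accurate is this description, and how far may the observer look before it fails?

We show that it remains valid, for all events at once, up to a distance proportional to the logarithm of the size of the region, and no further. Below this scale, we determine the exponent of the error.

\section{Introduction}

Throughout, $d\geq2$ and $F$ is a bounded convex subset of $\R^d$ with nonempty interior. We write $F_r:=\Z^d\cap rF$, and $Y$ is a uniform element of $F_r$. The letter $p$ is reserved for primes, and $\gcd(0,\dots,0)=0$. Limits are taken as $r\to\infty$, and $r$ is always assumed large. Implied constants may depend on $d$, on $F$ and on the fixed parameters $\lambda,\eta,\varepsilon$ introduced below.

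Let $Z$ be Haar distributed in the profinite completion $\hat\Z^d$, so that $Z$ is uniform modulo every integer. Since $\sum_p p^{-d}<\infty$, almost surely, for every $x\in\Z^d$ there is a largest integer dividing $Z+x$. We call it $\gcd(Z+x)$. A \defini{window} is a finite nonempty set $W\subset\Z^d$. The \defini{view} from $y$ through $W$ is the family of labels
$$g_y:=(\gcd(y+x))_{x\in W}.$$
We compare the laws of $g_Y$ and $g_Z$ by setting
$$\Delta_r(W):=\dtv(g_Y,g_Z)=\sup_{\mathcal E}\,\bigl|\Pb(g_Y\in\mathcal E)-\Pb(g_Z\in\mathcal E)\bigr|.$$
As views range over a countable set, the main theorem of \cite{martineau} can be phrased as follows.
\begin{equation}\label{eq:A}
\parbox{10.5cm}{\em For every fixed window $W$, the distance $\Delta_r(W)$ tends to $0$.}\tag{A}
\end{equation}

For the \defini{coprime colouring}, which paints a point white if its label is $1$ and black otherwise, convergence along balls had been conjectured by Vardi \cite{vardi} and proved by Pleasants and Huck \cite{ph}. For a one-point window, error terms are classical \cite{nymann,de}, and other domains are studied in \cite{kmr}. For larger windows, the closest quantitative result we know of is due to Berend, Kumar and Pollington \cite{bkp}, who also review earlier bounds. It concerns one event and one inequality.
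\begin{equation}\label{eq:B}
\parbox{10.5cm}{\em Let $F=(0,1]^d$ and fix $W$. The probability that all labels of $g_Y$ equal $1$ exceeds its limit by at most $O(r^{-1})$ if $d\geq3$, and by at most $r^{-2/3+o(1)}$ if $d=2$.}\tag{B}
\end{equation}
Large windows appear in \cite{st,ji}, but only after the limit in $r$ has been taken. We are not aware of earlier results in which $W$ grows with $r$. Two questions are thus left open by (\ref{eq:A}).
\begin{equation}\label{eq:Q1}
\parbox{10.5cm}{\em How fast does $\Delta_r(W)$ decay, in terms of both $r$ and $W$?}\tag{Q1}
\end{equation}
\begin{equation}\label{eq:Q2}
\parbox{10.5cm}{\em How large can $W$ be if $\Delta_r(W)$ is to tend to $0$?}\tag{Q2}
\end{equation}
Their analogues for the small prime factors of a single integer are the subject of the Kubilius model \cite{kubilius,tenenbaum}.

Let $\Lambda_L:=\llbracket0,L-1\rrbracket^d$. Our first theorem answers (\ref{eq:Q1}).

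\begin{thm}\label{thm:rate}
Let $L=L(r)$ be a positive integer with $L=o(\log r)$, and define $\alpha=\alpha(r)$ by $L=(\log r)^\alpha$.

Then
$$\Delta_r(\Lambda_L)\leq r^{-(1+o(1))\min\{1,\,d(1-\alpha)\}}.$$
Equality holds for $F=(0,1]^d$. It holds for every $F$ when $\alpha\geq1-1/d$.
\end{thm}

The next two theorems address (\ref{eq:Q2}). Since $\Delta_r(W)$ is nondecreasing in $W$, it is enough to consider $L\sim\lambda\log r$ with $\lambda>0$ fixed. Set
$$\lambda_c:=1-\frac1d.$$

\begin{thm}\label{thm:box}
Let $L\sim\lambda\log r$.

Then $\Delta_r(\Lambda_L)$ tends to $0$ if $\lambda<\frac{d(d-1)}{d^2+2}$, and to $1$ if $\lambda>\lambda_c$.
\end{thm}

The two constants differ by a factor $1+2/d^2$. We expect $\lambda_c$ to be the true threshold, but we do not prove this for $\Lambda_L$ itself. We do prove it once the points of the window are spaced out by a typical prime.

\begin{thm}\label{thm:mesh}
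Let $L\sim\lambda\log r$, let $\eta>0$, and let $b$ range over the primes of $(r^\eta,2r^\eta]$.

If $\lambda<\lambda_c$, the average over $b$ of $\Delta_r(b\Lambda_L)$ tends to $0$. If $\lambda>\lambda_c$, then $\Delta_r(b\Lambda_L)$ tends to $1$, uniformly in $b$.
\end{thm}

Section~\ref{sec:main} proves Theorems~\ref{thm:rate} and~\ref{thm:box}, and shows that $\log r$ is also the critical scale for the coprime colouring. Section~\ref{sec:further} proves Theorem~\ref{thm:mesh}. It also shows that, for $\Lambda_L$ itself, $\lambda_c$ is the exact threshold beyond which the view reveals the position of the observer.

\section{Answers to (\ref{eq:Q1}) and (\ref{eq:Q2})}\label{sec:main}

Section~\ref{subsec:rate} treats (\ref{eq:Q1}), Section~\ref{subsec:size} treats (\ref{eq:Q2}), and Section~\ref{subsec:rem} gathers some complements. A central role is played by the \defini{modulus} of a view,
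$$M(y):=\lcm_{x\in W}\gcd(y+x),$$
which is $0$ if some label is $0$.

\begin{fact}\label{fact:mod}
A view of modulus $M\geq1$ determines the position of the observer modulo $M$. In particular, $g_Z$ is equal to this view with probability at most $M^{-d}$.
\end{fact}

\begin{proof}
Each prime power $q$ dividing $M$ divides the label of some $x\in W$, and then $y\equiv-x$ modulo $q$.
\end{proof}

For $t\geq1$, any translate of $tF$ contains $\mathrm{vol}(F)t^d+O(t^{d-1})$ lattice points. Hence, for $m\leq r$ and $a\in(\Z/m\Z)^d$,
\begin{equation}\label{eq:count}
\Pb(Y\equiv a \bmod m)=m^{-d}\,(1+O(m/r)).
\end{equation}

\subsection{The speed of convergence}\label{subsec:rate}

The upper bound in Theorem~\ref{thm:rate} comes from an estimate valid for windows of any shape. Let $A_m$ be the set of $a\in(\Z/m\Z)^d$ such that, for each prime power $q$ dividing $m$, the vector $-a$ is congruent modulo $q$ to a point of $W$. Thus $m$ divides $M(y)$ if and only if $y\bmod m$ lies in $A_m$. The function $\theta(m):=|A_m|/m^d$ is multiplicative and satisfies
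$$\theta(m)\leq|W|^{\omega(m)}m^{-d},$$
where $\omega(m)$ counts the distinct prime factors of $m$. We write $\tau(m)$ for the number of divisors of $m$, and $\tau_3(m):=\sum_{k\mid m}\tau(k)$.

\begin{prop}\label{prop:general}
Let $X\geq r$ and let $W\subset[-X,X]^d$ be a window.

Then
$$\Delta_r(W)\ll\sum_{m\leq r}\tau_3(m)\,\theta(m)\left(\frac mr+|W|(\log X)\Bigl(\frac mr\Bigr)^{d-1}\right).$$
\end{prop}

\begin{coro}\label{coro:general}
\begin{enumerate}
\item For a fixed window, $\Delta_r(W)=O_W(1/r)$ if $d\geq3$, and $\Delta_r(W)=O_W((\log r)^{3|W|+1}/r)$ if $d=2$.
\item If $W=W(r)\subset[-r,r]^d$ and $|W|=(\log r)^\beta=o((\log r)^d)$, then
$$\Delta_r(W)\leq r^{-(1+o(1))\min\{1,\,d-\beta\}}.$$
\end{enumerate}
\end{coro}

The first item extends (\ref{eq:B}) to all events and improves its exponent for $d=2$. In particular, it gives the reverse inequality suggested in \cite{bkp}.

The proof of Proposition~\ref{prop:general} is a truncated M\"obius inversion. Large primes are handled by fixing one coordinate, as in Ekedahl's sieve \cite{ekedahl}.

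\begin{proof}[Proof of Proposition~\ref{prop:general}]
Let $f$ be the indicator function of a set of views. With $\mu$ the M\"obius function, put
$$f_m(y):=f\bigl((\gcd(y+x,m))_{x\in W}\bigr),\qquad \psi_m:=\sum_{k\mid m}\mu(m/k)f_k.$$
Then $\psi_m(y)$ depends only on $y\bmod m$. Moreover $|\psi_m|\leq\tau(m)$ and $\sum_{k\mid m}\psi_k=f_m$.

The value $f_k(y)$ depends on $k$ only through $\gcd(k,M(y))$. If $m\nmid M(y)$, some $p$ has a larger valuation in $m$ than in $M(y)$, and the nonzero terms of $\psi_m(y)$ cancel in pairs $\{k,k/p\}$. So $\psi_m$ is supported on $A_m$. By (\ref{eq:count}), the function $\psi:=\sum_{m\leq r}\psi_m$ satisfies
\begin{equation}\label{eq:main}
|\E\psi(Y)-\E\psi(Z)|\ll\sum_{m\leq r}\tau(m)\theta(m)\frac mr.
\end{equation}

If $1\leq M(y)\leq r$, then $\psi(y)=f(g_y)$. Otherwise, $|f(g_y)-\psi(y)|\leq2\sum\tau(k)$, the sum being over the divisors $k\leq r$ of $M(y)$. Each of these divides one, say $m$, that is maximal among them for divisibility. As $m\neq M(y)$, there is a prime $p$ with $mp\mid M(y)$, and $mp>r$ by maximality. In all cases, therefore,
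\begin{equation}\label{eq:tail}
|f(g_y)-\psi(y)|\leq2\sum_{m\leq r}\tau_3(m)\,\mathds 1_{y\in B_m},
\end{equation}
where $B_m:=\{y:\exists p>r/m,\ mp\mid M(y)\}$.

Fix $m\leq r$ and integer representatives of the elements of $A_m$. A point of $B_m$ is of the form $y=a+mh$ with $a\in A_m$. For some $x\in W$ and $p>r/m$, it satisfies $y+x\equiv0$ modulo $p^{v+1}$, where $v$ is the valuation of $m$ at $p$. Given $a$, $x$ and $p$, this leaves at most one possibility for $h\bmod p$. Consequently
$$\Pb(Z\in B_m)\leq\theta(m)|W|\sum_{p>r/m}p^{-d}\ll\theta(m)|W|(m/r)^{d-1}.$$

For $y\in F_r$, fix $a$ and $x$. The vector $h$ lies in a box of side $O(r/m)$. Except for one value of $y$, some coordinate $y_i+x_i$ is nonzero. There are $O(r/m)$ choices for $(i,h_i)$, and then $O(\log X)$ choices for the prime factor $p$ of $y_i+x_i$. As $p>r/m$, there remain $O(1)$ choices for the other coordinates of $h$. Hence
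$$\Pb(Y\in B_m)\ll r^{-d}\,|A_m|\,|W|\,\frac rm\log X=\theta(m)|W|(\log X)(m/r)^{d-1}.$$
Inserting these two bounds in (\ref{eq:tail}) and adding (\ref{eq:main}) gives the result.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:general}]
Write $n=|W|$. By Euler products, $\sum_{m\leq r}\tau_3(m)n^{\omega(m)}m^{-s}$ is $O_n(1)$ for $s\geq2$ and $O_n((\log r)^{3n})$ for $s=1$. This gives the first item.

For the second, let $\ell:=\log r$ and $\gamma:=\max\{\beta,\,d-1+(\log\ell)^{-1/2}\}$. We have $n\leq\ell^\gamma$, and $(m/r)^{d-1}\leq m/r\leq(m/r)^{d-\gamma}$ for $m\leq r$. Also
$$\sum_{k\geq1}\tau_3(p^k)p^{-k\gamma}=(1-p^{-\gamma})^{-3}-1\leq14p^{-\gamma}.$$
Proposition~\ref{prop:general} thus yields
$$\Delta_r(W)\ll\ell^{d+1}\,r^{\gamma-d}\prod_p\bigl(1+14(\ell/p)^\gamma\bigr).$$
By Chebyshev's bound on the number of primes and partial summation,
$$\sum_{p\leq\ell}\Bigl(1+\log\frac\ell p\Bigr)\ll\frac\ell{\log\ell}
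\qquad\text{and}\qquad
\sum_{p>\ell}\Bigl(\frac\ell p\Bigr)^\gamma\ll\frac\ell{(\gamma-1)\log\ell}.$$
It follows that
$$\frac{\log\Delta_r(W)}{\log r}\leq\gamma-d+O\left(\frac1{(\gamma-1)\log\ell}\right).$$
If $\beta\leq d-1/2$, the right-hand side is $-\min\{1,d-\beta\}+o(1)$, and this minimum is at least $1/2$. If $\beta>d-1/2$, then $\gamma=\beta$ and the error term is $O(1/\log\ell)$. This is $o(d-\beta)$ because $(d-\beta)\log\ell=\log(\ell^d/n)$ tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
The upper bound is Corollary~\ref{coro:general} with $\beta=d\alpha$. The equality cases follow from two lower bounds.

First, $\Pb(g_Y=g)$ is always an integer multiple of $1/|F_r|$. So whenever $\Pb(g_Z=g)\leq1/(2|F_r|)$, the two probabilities differ by at least $\Pb(g_Z=g)$. By Fact~\ref{fact:mod},
$$2\Delta_r(\Lambda_L)\geq\Pb\bigl(M(Z)^d\geq2|F_r|\bigr).$$
Let $m=p_1\cdots p_k$ be the product of the first $k$ primes, with $k$ minimal such that $m^d\geq2|F_r|$. By the prime number theorem, $p_k\sim\log r$ and $k\sim\log r/\log\log r$. Since $\log(p_k/L)\sim(1-\alpha)\log\log r$, we get, for every $F$,
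$$2\Delta_r(\Lambda_L)\geq\theta(m)=\prod_{i\leq k}\min\{1,L/p_i\}^d\geq(L/p_k)^{dk}=r^{-(1+o(1))d(1-\alpha)}.$$

Second, let $F=(0,1]^d$ and $R=\lfloor r\rfloor$. Some prime $p=O(\log r)$ does not divide $R$. It divides $\gcd(Y)$ with probability $(\lfloor R/p\rfloor/R)^d\leq p^{-d}(1-1/R)$, and it divides $\gcd(Z)$ with probability $p^{-d}$. Hence $\Delta_r(\Lambda_L)\geq p^{-d}/R=r^{-1-o(1)}$.
\end{proof}

\subsection{The size of the window}\label{subsec:size}

From now on, $L\sim\lambda\log r$. To prepare for Theorem~\ref{thm:mesh}, we take $W=b\Lambda_L$, where $b$ is either $1$ or a prime of $(r^\eta,2r^\eta]$. All estimates are uniform in $b$. ``With high probability'' means with probability $1-o(1)$.

Let $\Prime_L$ be the set of primes in $(L,L^3]$, and set $\rho_p:=L/p$. Let $K$ be the least common multiple of $1,\dots,L$ and of the prime powers $p^k\leq L^{3/2}$ with $k\geq2$. Its prime factors are at most $L$. By the prime number theorem,
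\begin{equation}\label{eq:pnt}
\log K\sim\log\lcm(1,\dots,L)\sim L,\qquad
\sum_{p\in\Prime_L}\rho_p^{\,s}\log p\sim\frac L{s-1}\quad(s>1).
\end{equation}
For $S\subset\Prime_L$, put $m_S:=K\prod_{p\in S}p$. Let $\Pi:=m_{\Prime_L}$, let $\bar b$ be the inverse of $b$ modulo $\Pi$, and let $U$ be uniform in $(\Z/\Pi\Z)^d$.

A prime $p\in\Prime_L$ \defini{catches} a number $t$ if it divides one of $t,t+1,\dots,t+L-1$. This concerns a proportion $\rho_p$ of the residues. It catches a vector if it catches every coordinate. The \defini{record} of $v\in(\Z/\Pi\Z)^d$ is
$$\rec(v):=(S,\ v\bmod m_S),\qquad S=S(v):=\{p\in\Prime_L:p\text{ catches }v\}.$$
It determines $\gcd(v+x,\Pi)$ for all $x\in\Lambda_L$.

Finally, tile $\Z^d$ by boxes of side $N:=\lfloor r/\log r\rfloor$, and let $\mathcal C$ be the set of tiles contained in $F_r$. They cover a proportion $1-o(1)$ of $F_r$. For $C\in\mathcal C$, let $Y_C$ be uniform in $C$.

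\begin{lem}\label{lem:reduce}
With high probability, $M(Y)$ and $M(Z)$ divide $\Pi$. Consequently,
$$\Delta_r(b\Lambda_L)\leq\frac1{|\mathcal C|}\sum_{C\in\mathcal C}\dtv\bigl(\rec(\bar bY_C),\rec(U)\bigr)+o(1).$$
\end{lem}

\begin{proof}
A label that does not divide $\Pi$ is a multiple of some $q$ which is either a prime larger than $L^3$ or a power $p^k>L^{3/2}$ with $k\geq2$. There are $O(\sqrt t)$ such powers up to $t$, so these $q$ satisfy
$$L^d\sum_q q^{-d}\ll L^{3-2d}+L^{3/4-d/2}=o(1).$$
A union bound settles the case of $Z$ and, by (\ref{eq:count}), the contribution of $q\leq r$ for $Y$.

For $q>r$, fix $x\in W$ and count the $y\in F_r\setminus\{-x\}$ for which some such $q$ divides $y+x$. There are $O(r)$ choices for a nonzero coordinate of $y+x$, then $O(\log r)$ choices for its prime power divisor $q$, and then $O(1)$ choices for the other coordinates. The total contribution is $O(L^dr^{1-d}\log r)=o(1)$.

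When $M(y)$ divides $\Pi$, the label at $bx$ is $\gcd(y+bx,\Pi)=\gcd(\bar by+x,\Pi)$, so the view is a function of $\rec(\bar by)$. As $\bar bZ$ is uniform modulo $\Pi$, the second claim follows by convexity of the total variation distance.
\end{proof}

Call a random element of $(\Z/\Pi\Z)^k$, $k\leq d$, \defini{admissible} if its coordinates are independent and each of them is either uniform or of the form $\bar bT$, with $T$ uniform on $N$ consecutive integers. The next lemma is Tur\'an's variance argument.

\begin{lem}\label{lem:lln}
Let $V$ be admissible. For $p\in\Prime_L$, let $u_p:(\Z/p\Z)^k\to[0,3\log p]$ have average value $\bar u_p$. Assume that $\sigma:=\sum_p\bar u_p=O(L)$.

Then $|\sum_pu_p(V)-\sigma|\leq L^{2/3}$ with probability $1-O(L^{-1/3}\log L)$.
\end{lem}

\begin{proof}
For $p,p'\in\Prime_L$, the law of $V$ modulo $\lcm(p,p')$ is within $O(L^6/N)$ of uniform in total variation. Expanding the square, we find
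$$\E\Bigl(\sum_p(u_p(V)-\bar u_p)\Bigr)^2\leq9\sigma\log L+O\bigl(L^{12}(\log L)^2/N\bigr)\ll L\log L.$$
Chebyshev's inequality concludes.
\end{proof}

By Lemma~\ref{lem:lln} and (\ref{eq:pnt}), every admissible $V$ of dimension $d$ satisfies, with high probability,
\begin{equation}\label{eq:typical}
\log m_{S(V)}=\Bigl(1+\frac1{d-1}+o(1)\Bigr)L=\Bigl(\frac\lambda{\lambda_c}+o(1)\Bigr)\log r.
\end{equation}
Now $M(y)$ is always a multiple of $\lcm(1,\dots,L)\prod_{p\in S(\bar by)}p$, and it divides $m_{S(\bar by)}$ as soon as it divides $\Pi$. So, with high probability,
\begin{equation}\label{eq:modulus}
M(Y)=r^{\lambda/\lambda_c+o(1)}\qquad\text{and}\qquad M(Z)=r^{\lambda/\lambda_c+o(1)}.
\end{equation}

\medskip

\textdbend\ When $\lambda<\lambda_c$, the vector $Y$ is nearly uniform modulo any typical $m_S$. This does not prove convergence. A record also asserts that no prime outside $S$ catches $Y$, and this is an event of very small probability whose period is far larger than $r$. We will bound its probability from above with a sieve. No lower bound is needed, because the total variation distance is the sum of the positive parts of the differences of probabilities.

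\medskip

We use the large sieve in the following form \cite{mv}. Let $\mathcal T\subset\Prime_L$ and $Q\geq1$. If a subset of $H$ consecutive integers misses $L$ residue classes modulo each $p\in\mathcal T$, then its cardinality is at most
\begin{equation}\label{eq:sieve}
\frac{H+Q^2}{G},\qquad G:=\sum_{q\leq Q}\ \prod_{p\mid q}\frac{\rho_p}{1-\rho_p},
\end{equation}
where $q$ runs over the products of distinct primes of $\mathcal T$.

\begin{lem}\label{lem:line}
Fix $\varepsilon>0$. Let $\mathcal R\subset\Prime_L$, and let $K'$ be a positive integer with no prime factor in $\mathcal R$. Assume that
$$\log K'+\sum_{p\in\mathcal R}\rho_p(3-2\rho_p)\log p\leq(1-\varepsilon)\log N.$$
For $t\in\hat\Z$, let $\rec'(t):=(S,\ t\bmod m)$, where $S$ is the set of primes of $\mathcal R$ that catch $t$ and $m:=K'\prod_{p\in S}p$. Let $T$ be uniform on $N$ consecutive integers.

Then $\dtv(\rec'(T),\rec'(Z_1))=o(1)$, uniformly in $\mathcal R$, in $K'$ and in the range of $T$.
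\end{lem}

\begin{proof}
Let $(S,a)$ be a possible value of $\rec'$. Put $\mathcal T:=\mathcal R\setminus S$ and $s:=\sum_{p\in\mathcal T}\rho_p\log p$. Call $(S,a)$ good if $\log m+2s\leq(1-\varepsilon/2)\log N$.

We have $\log m+2s=\log K'+\sum_{p\in\mathcal R}u_p$, where $u_p=\log p$ if $p\in S$ and $u_p=2\rho_p\log p$ otherwise. The average of $u_p$ is $\rho_p(3-2\rho_p)\log p$. By Lemma~\ref{lem:lln}, $\rec'(T)$ is good with high probability.

Fix a good value and set $Q:=e^sN^{\varepsilon/8}$, so that $mQ^2\leq N^{1-\varepsilon/4}$. If $\rec'(T)=(S,a)$, then $T=a+mh$, where $h$ lies among at most $N/m+1$ consecutive integers and avoids $L$ classes modulo each $p\in\mathcal T$. Let $\mathbf q$ be the random product that contains each $p\in\mathcal T$ independently with probability $\rho_p$. The sum in (\ref{eq:sieve}) is
$$G=\Pb(\mathbf q\leq Q)\prod_{p\in\mathcal T}(1-\rho_p)^{-1}.$$
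The variable $\log\mathbf q$ has mean $s$ and variance at most $3s\log L=o((\log N)^2)$, so $\Pb(\mathbf q\leq Q)=1-o(1)$. Therefore
$$\Pb\bigl(\rec'(T)=(S,a)\bigr)\leq\frac{N/m+1+Q^2}{NG}\leq\frac{1+o(1)}m\prod_{p\in\mathcal T}(1-\rho_p),$$
uniformly over good values. The right-hand side is $(1+o(1))\,\Pb(\rec'(Z_1)=(S,a))$. Summing positive parts gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:box}]
Assume first that $\lambda>\lambda_c$, with $b$ arbitrary as above. By (\ref{eq:modulus}), there is $\varepsilon>0$ such that $M(Z)\geq r^{1+\varepsilon}$ with high probability. The set $\mathcal E:=\{g_y:y\in F_r\}$ always contains $g_Y$, whereas Fact~\ref{fact:mod} gives
\begin{equation}\label{eq:singular}
\Pb(g_Z\in\mathcal E)\leq\Pb\bigl(M(Z)<r^{1+\varepsilon}\bigr)+|F_r|\,r^{-d(1+\varepsilon)}=o(1).
\end{equation}

Assume now that $\lambda<d(d-1)/(d^2+2)$ and $b=1$. Fix $C\in\mathcal C$. As in Lindeberg's method, we pass from $Y_C$ to $U$ by replacing one coordinate at a time. By Lemma~\ref{lem:reduce}, it suffices to show that each replacement changes the law of the record by $o(1)$, uniformly in $C$.

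Consider the $i$-th replacement. The other $d-1$ coordinates form an admissible vector, independent of the $i$-th one. Let $\mathcal R$ be the set of primes of $\Prime_L$ that catch it. By Lemma~\ref{lem:lln} and (\ref{eq:pnt}), with high probability,
\begin{align*}
\log K+\sum_{p\in\mathcal R}\rho_p(3-2\rho_p)\log p
&=L+\sum_{p\in\Prime_L}\bigl(3\rho_p^{\,d}-2\rho_p^{\,d+1}\bigr)\log p+o(L)\\
&=\Bigl(1+\frac3{d-1}-\frac2d+o(1)\Bigr)L.
\end{align*}
The constant is $\frac{d^2+2}{d(d-1)}$, so this is at most $(1-\varepsilon)\log N$ for some fixed $\varepsilon>0$. Given the other coordinates, the record of the whole vector is a function of $\rec'$ of the $i$-th coordinate, with $K'=K$. Lemma~\ref{lem:line} completes the proof.
\end{proof}

\subsection{Remarks}\label{subsec:rem}

The lower constant of Theorem~\ref{thm:box} was chosen for its simplicity, and it is not the threshold. Indeed, one can move the primes $p\leq2L$ of $\mathcal R$ into $K'$ before applying Lemma~\ref{lem:line}. This replaces $\rho_p(3-2\rho_p)$ by its minimum with $1$. For $d=2$, convergence then holds for $\lambda<(9/4+\log2)^{-1}=0.339\ldots$ instead of $\lambda<1/3$, while $\lambda_c=1/2$.

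The coprime colouring is a function of the labels, so all our upper bounds apply to it. Although it carries less information, its critical scale is still $\log r$.

\begin{prop}\label{prop:cop}
Let $L\sim\lambda\log r$ with $\lambda>d\,\zeta(d)$.

Then the total variation distance between the coprime colourings of $\Lambda_L$ seen from $Y$ and from $Z$ tends to $1$.
\end{prop}

\begin{proof}
Condition on the residues of $Z$ modulo the primes $p\leq L$. This determines the set $A$ of points of $\Lambda_L$ whose label has no prime factor $p\leq L$. For fixed $P$, the primes up to $P$ spare a proportion $\prod_{p\leq P}(1-p^{-d})+o(1)$ of $\Lambda_L$. Each prime of $(P,L]$ removes at most $(2L/p)^d$ points. Letting $P$ grow, we get $|A|\geq(1/\zeta(d)-o(1))L^d$, whatever the residues.

Let $J$ be the set of black points of $A$, and let
$$s:=\sum_{p>L}p^{-d}\sim\frac{L^{1-d}}{(d-1)\log L}.$$
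Each $p>L$ divides at most one label of $\Lambda_L$, and divides a given one with probability $p^{-d}$. The events $\{x\in J\}$, $x\in A$, thus have probability $(1+o(1))s$. They are pairwise negatively correlated, because $1-2p^{-d}\leq(1-p^{-d})^2$. By Chebyshev's inequality, $|J|\geq(1/\zeta(d)-o(1))sL^d$ with high probability.

Distinct points of $J$ require distinct primes. So any given set $J_0$ of at least this size satisfies
$$\Pb(J=J_0)\leq s^{|J_0|}\leq e^{-(1/\zeta(d)-o(1))L}=o(r^{-d}).$$
Hence, with high probability, the colouring seen from $Z$ is none of the $O(r^d)$ colourings seen from the points of $F_r$.
\end{proof}

\section{Further refinements of Theorem~\ref{thm:box}}\label{sec:further}

Both results of this section rely on the estimate
\begin{equation}\label{eq:product}
\prod_{p>L}(1-\theta_p)=e^{-o(L)},\qquad\text{where }\theta_p:=(L/p)^d.
\end{equation}
To check it, fix $\delta\in(0,1/2)$. A prime $p=L+j$ with $1\leq j\leq\delta L$ satisfies $1-\theta_p\geq j/(2L)$, so these primes contribute at least $e^{-O(\delta\log(1/\delta)L)}$. The others contribute $e^{-O_\delta(L/\log L)}$. Letting $\delta$ tend to $0$ gives (\ref{eq:product}).

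\subsection{Cutoff for almost every mesh}

The loss in Theorem~\ref{thm:box} comes from the term $Q^2$ of the large sieve. We remove it by using a majorant of Selberg's type \cite{selberg} and averaging its Fourier expansion over $b$. What then matters is the total size of the Fourier coefficients of the majorant, and its period may be huge.

\begin{proof}[Proof of Theorem~\ref{thm:mesh}]
The case $\lambda>\lambda_c$ is covered by (\ref{eq:singular}). Let $\lambda<\lambda_c$, and choose $\varepsilon\in(0,\eta)$ with $\lambda/\lambda_c<1-3\varepsilon$. Write $B:=r^\eta$, and let $\E_b$ denote the average over the primes of $(B,2B]$. Call a possible record $(S,a)$ good if $m_S\leq r^{1-3\varepsilon}$. By (\ref{eq:typical}), $\rec(\bar bY_C)$ is good with high probability, uniformly in $b$ and $C$. By Lemma~\ref{lem:reduce}, it is enough to prove that
\begin{equation}\label{eq:goal}
\E_b\left(\frac{\Pb(\rec(\bar bY_C)=(S,a))}{\Pb(\rec(U)=(S,a))}-1\right)_+=o(1),
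\end{equation}
uniformly over $C\in\mathcal C$ and good records. Fix $C$ and a good $(S,a)$. Put $m:=m_S$, $\mathcal T:=\Prime_L\setminus S$ and $q:=\prod_{p\in\mathcal T}p$.

\emph{The majorant.} For a function $f$ on $(\Z/q\Z)^d$, let $\|f\|_A$ be the sum of the absolute values of its coefficients in the basis of characters. This norm is submultiplicative. Let $\chi_p(v)$ be the indicator that $p$ catches $v$. The indicator of an interval of $\Z/p\Z$ has norm at most $2+\log p$, so
$$\|\chi_p-\theta_p\|_A\leq D:=(2+3\log L)^d.$$
Consider the probability measure
$$w(J):=\prod_{p\in J}\theta_p\prod_{p\in\mathcal T\setminus J}(1-\theta_p)$$
on the subsets $J$ of $\mathcal T$. The denominator in (\ref{eq:goal}) is $m^{-d}w(\varnothing)$, and $w(\varnothing)=r^{-o(1)}$ by (\ref{eq:product}). Let $\mathcal J$ be the family of those $J$ with $\prod_{p\in J}(D/\theta_p)\leq r^{\varepsilon/4}$. Since
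$$\sum_{p>L}\theta_p\log(D/\theta_p)\ll\frac{L\log\log L}{\log L}=o(\log r),$$
Markov's inequality gives $w(\mathcal J)=1-o(1)$. Define
$$\Psi:=\frac1{w(\mathcal J)}\sum_{J\in\mathcal J}w(J)\prod_{p\in J}\Bigl(1-\frac{\chi_p}{\theta_p}\Bigr).$$
Then $\Psi(v)=1$ whenever no prime of $\mathcal T$ catches $v$, and $\|\Psi^2\|_A\ll r^{\varepsilon/2}$. The products indexed by distinct sets $J$ are orthogonal, so the constant coefficient of $\Psi^2$ is
$$\frac1{w(\mathcal J)^2}\sum_{J\in\mathcal J}w(J)^2\prod_{p\in J}\frac{1-\theta_p}{\theta_p}=\frac{w(\varnothing)}{w(\mathcal J)}.$$
As $m=o(N)$, we have
\begin{equation}\label{eq:majorant}
\Pb\bigl(\rec(\bar bY_C)=(S,a)\bigr)\leq\frac{1+o(1)}{m^d}\ \E\bigl[\Psi(\bar bY_C)^2\bigm|Y_C\equiv ba\bmod m\bigr].
\end{equation}

\emph{The nonconstant characters.} Under the conditioning in (\ref{eq:majorant}), the coordinates of $Y_C$ are independent. Each is uniform on an arithmetic progression of step $m$ with at least $r^{2\varepsilon}$ terms. Let $\xi\in(\Z/q\Z)^d$ have a nonzero coordinate $\xi_k$. As $m$ is prime to $q$, the residue $c$ of $m\xi_k$ modulo $q$ lies in $\llbracket1,q-1\rrbracket$. Summing a geometric series gives
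$$\Bigl|\E\bigl[e^{2\pi i\,\bar b\,\xi\cdot Y_C/q}\bigm|Y_C\equiv ba\bmod m\bigr]\Bigr|\leq\min\left\{1,\ \frac{r^{-2\varepsilon}}{\mathrm{dist}(\bar bc/q,\Z)}\right\}.$$
This is at most $r^{-\varepsilon}$ unless $\bar bc\equiv u$ modulo $q$ for some integer $u$ with $|u|\leq qr^{-\varepsilon}$. In that case, $bu=c+jq$ for some integer $j$ with $|j|\leq2Br^{-\varepsilon}+1$.

For each such $j$, the integer $c+jq$ is nonzero and at most $4Bq$ in absolute value, so it has $O(L^3)$ prime factors. As $\varepsilon<\eta$, there are therefore $O(Br^{-\varepsilon}L^3)$ exceptional primes $b$, out of $\gg B/\log B$. The average over $b$ of the last display is thus at most $r^{-\varepsilon+o(1)}$, uniformly in $\xi\neq0$.

Summing over the characters, we obtain
$$\E_b\left|\E\bigl[\Psi(\bar bY_C)^2\bigm|Y_C\equiv ba\bmod m\bigr]-\frac{w(\varnothing)}{w(\mathcal J)}\right|\leq r^{-\varepsilon/2+o(1)}=o(w(\varnothing)).$$
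Together with (\ref{eq:majorant}), this proves (\ref{eq:goal}).
\end{proof}

To run this argument with $b=1$, one would need to know that the frequencies $\xi\neq0$ for which $m\xi/q$ is extremely close to $\Z^d$ contribute negligibly. We do not know how to prove this, and it is the reason for the gap in Theorem~\ref{thm:box}.

\subsection{Locating the observer}

We return to $W=\Lambda_L$. If probabilities are compared only up to factors $r^{o(1)}$, the transition takes place exactly at $\lambda_c$. For $y\in F_r$, let $n(y)$ be the number of points of $F_r$ that have the same view as $y$. Let $\nu(y):=\Pb(g_Z=g_y)$, so that $|F_r|\,\nu(y)$ is the value of $n(y)$ predicted by the local limit.

\begin{prop}\label{prop:locate}
Let $L\sim\lambda\log r$. The following holds with high probability.
\begin{enumerate}
\item If $\lambda<\lambda_c$, both $n(Y)$ and $|F_r|\,\nu(Y)$ are equal to $r^{d(1-\lambda/\lambda_c)+o(1)}$.
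\item If $\lambda>\lambda_c$, then $n(Y)=1$, whereas $|F_r|\,\nu(Y)=r^{-d(\lambda/\lambda_c-1)+o(1)}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $y\in F_r$ have modulus $M\geq1$, and let $v_p$ be the valuation of $M$ at $p$. The event $g_Z=g_y$ means that, for every $p$, we have $Z\equiv y$ modulo $p^{v_p}$, and $Z+x\not\equiv0$ modulo $p^{v_p+1}$ for all $x\in\Lambda_L$. Hence
$$\nu(y)=M^{-d}\prod_p(1-\kappa_p),$$
where $\kappa_p$ is the proportion of forbidden classes among the $p^d$ lifts of $y\bmod p^{v_p}$. The number of these classes is at most the number of $x\in\Lambda_L$ congruent to $-y$ modulo $p^{v_p}$.

For $p>L$, this gives $\kappa_p\leq\theta_p$. For $2\sqrt L<p\leq L$, we have $v_p\geq1$, so $\kappa_p\leq(2L/p^2)^d\leq1/2$. For $p\leq2\sqrt L$, we have $1-\kappa_p\geq p^{-d}$, since the class of $y$ is allowed. By (\ref{eq:product}), it follows that $\nu(y)=M^{-d}r^{-o(1)}$. Both estimates of $|F_r|\,\nu(Y)$ now result from (\ref{eq:modulus}).

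By Fact~\ref{fact:mod}, points with the same view as $Y$ are congruent to it modulo $M(Y)$. If $\lambda>\lambda_c$, then with high probability $M(Y)$ exceeds the diameter of $F_r$, and $n(Y)=1$. If $\lambda<\lambda_c$, then with high probability $n(Y)\ll(r/M(Y))^d$, which is the required upper bound. For the lower bound, summing over views shows that, for every $\delta>0$,
$$\Pb\bigl(n(Y)\leq\delta\,|F_r|\,\nu(Y)\bigr)\leq\delta\sum_g\Pb(g_Z=g)=\delta.$$
It remains to take $\delta=1/\log r$.
\end{proof}

\end{document}
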